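# Semi-classical spacetime thermodynamics in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the non-linear semi-classical Einstein equations in four dimensions, sourced by the complete renormalized stress tensor of conformal matter, from an equilibrium condition on the generalized entropy of local horizons. The matter entropy is the von Neumann entropy itself, and no auxiliary field, volume constraint or work term is needed. The main step is a formula for its second null variation in an arbitrary curved spacetime, including the curvature-squared terms that carry the conformal anomaly. We derive this formula for holographic theories with an Einstein dual, and for any other conformal field theory that satisfies three stated hypotheses. We also show that viscous entropy production cannot change the resulting field equations.

## 1 Introduction

Jacobson showed that the Clausius relation, imposed on all local causal horizons, implies the Einstein equations [1]. Once matter is quantum, heat and horizon entropy should be replaced by a single quantity, the generalized entropy $S_{\rm gen}$. One then expects

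$$
\text{equilibrium of } S_{\rm gen}\quad\Longleftrightarrow\quad G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\langle T_{\mu\nu}\rangle . \tag{1.1}
$$

The difficulty lies in the backreaction. In four dimensions, $\langle T_{\mu\nu}\rangle$ contains vacuum polarization terms quadratic in the curvature. These are invisible to any argument that treats matter as living in the flat tangent space.

Alonso-Serrano, Liška and Piotrak [2] addressed this problem in two dimensions. They obtained semi-classical Jackiw–Teitelboim gravity from the Wald entropy of the Polyakov action, supplemented by a work term. In four dimensions they recovered the equations of an anomaly action with an auxiliary scalar. They stressed that this action misses part of the backreaction, and left open the derivation from the true generalized entropy.

Other approaches stop short of the same point. Entanglement equilibrium [3] gives only linearized equations once curvature-squared terms are present [4]. The derivations based on relative entropy [5] and on dynamical entropy [6] take the matter contribution to be the boost energy flux on an approximate Killing horizon.

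The closest earlier work is that of Leichenauer, Levine and Shahbazi-Moghaddam [7]. For holographic theories in Minkowski spacetime, they showed that the contact term in the second null variation of the entropy equals $2\pi\langle T_{kk}\rangle$. They deduced that the Einstein equations, at leading order in $G$, are equivalent to saturation of quantum focusing [8]. We adopt their form of the equilibrium condition. On curved backgrounds, the corresponding *inequality* was proved holographically under additional geometric conditions [9,10]. The equality is also known for higher-curvature entropies, to linear order around Killing horizons [11].

Here we obtain the equality on an arbitrary four-dimensional background, with its non-linear terms. For a null deformation with a radial profile $f$ of small width, we find

$$
\frac{S''}{\int f^2}=2\pi\langle T_{kk}\rangle-\frac{a}{8\pi}(\eta-2)\,|D\theta|^2+\gamma\,C_{kikl}C_{kikl}+o(1),
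\qquad
\eta=\frac{\int |y|^2|\partial f|^2}{\int f^2}. \tag{1.2}
$$

Here $a$ is the Euler anomaly coefficient, $\theta$ is the expansion, and $C$ is the Weyl tensor. Both extra terms can be removed in a generic spacetime. The first vanishes for a Gaussian profile, and the second for a suitable tangent plane of the entangling surface. This yields (1.1) with the full $\langle T_{\mu\nu}\rangle$. The metric is off shell throughout the derivation of (1.2), so no four-dimensional field equation enters the matter entropy.

Section 2 introduces the horizons and treats entropy production. Section 3 derives (1.2) and the field equations under three hypotheses on the matter. Section 4 derives (1.2) directly for holographic matter, and section 5 discusses what remains open. We set $\hbar=1$ and use signature $(-+++)$.

## 2 Classical spacetime thermodynamics

### 2.1 Einstein equations from local horizons

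**Geometry.** Write the Riemann tensor as $C+g\wedge P$, where $P_{\mu\nu}=\frac12(R_{\mu\nu}-\frac16Rg_{\mu\nu})$ and

$$
(g\wedge P)_{\mu\nu\rho\sigma}=g_{\mu\rho}P_{\nu\sigma}+g_{\nu\sigma}P_{\mu\rho}-g_{\mu\sigma}P_{\nu\rho}-g_{\nu\rho}P_{\mu\sigma}.
$$

Let $\Sigma$ be a compact spacelike surface through a point $p$, bounding a region of a Cauchy slice. It has null normals $k,l$ with $k\cdot l=-1$, and an orthonormal tangent frame $e_i$. We call its tangent plane at $p$ the *screen*. Its second fundamental form $K^\mu_{ij}$ has trace $K^\mu$ and trace-free part $\tilde K^\mu_{ij}$. We set

$$
B_{ij}=e_i\cdot\nabla_jk=\tfrac12\theta\delta_{ij}+\sigma_{ij},
\qquad
\Psi_{ij}=C_{kikj},\quad \Psi_i=C_{kikl},\quad \Psi=C_{ijij}=-2C_{klkl}.
$$

Let $y^i$ be normal coordinates on $\Sigma$, and parallel transport $k$ radially from $p$ in the normal bundle. Then $k=\partial_\lambda$ affinely generates a null hypersurface $N=\{u=0\}$. In Gaussian null coordinates,

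$$
g=-2\,d\lambda\,du+u^2\Phi\,d\lambda^2+2uW_i\,d\lambda\,dy^i+q_{ij}\,dy^idy^j. \tag{2.1}
$$

We call $N$ a *local horizon* at $p$ if

$$
K^\mu_{ij}(p)=0,\qquad D_m\sigma_{ij}(p)=0. \tag{2.2}
$$

A local horizon exists for every $k$ and every screen. Start from the surface swept out by geodesics tangent to the screen, and displace it by $\frac16t_{ijm}y^iy^jy^m\,l$. This shifts $D_mB_{ij}$ by $t_{ijm}$. The map from a symmetric $t_{ijm}$ to its part trace-free in $ij$ is injective between spaces of dimension four, so $D_m\sigma_{ij}$ can be cancelled.

The gradient of the expansion is then fixed. The Codazzi equation $D_j\sigma_{ij}-\frac12D_i\theta=P_{ki}-\Psi_i$ gives

$$
\theta_i\equiv D_i\theta(p)=2(\Psi_i-P_{ki}). \tag{2.3}
$$

**Screens.** At fixed $k$, the screens are related by $e_i\to e_i+\zeta_ik$ and $l\to l+\zeta^ie_i+\frac12|\zeta|^2k$. Under this change,

$$
\Psi_i\to\Psi_i+\Psi_{ij}\zeta^j,\qquad P_{ki}\to P_{ki}+P_{kk}\zeta_i. \tag{2.4}
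$$

We call $k$ *generic* if two conditions hold at $p$: $\Psi_{ij}\ne0$ unless $C=0$, and $P_{kk}\neq0$ unless $P\propto g$. Generic directions are dense on the light cone.

A non-zero symmetric traceless $2\times2$ matrix is invertible. Hence every generic $k$ has a screen with $\Psi_i=0$. We call the corresponding horizon *adapted*. This condition is equivalent to $\theta_i+R_{ki}=0$, which appears in [10].

**Deformations.** Consider the cuts $\Sigma_s$ of $N$ given by

$$
\lambda=sf(y),\qquad f(y)=F(y/\delta),
$$

where $F$ is smooth and compactly supported. A prime denotes $d/ds$ at $s=0$, and $\|f\|^2=\int f^2d^2y=O(\delta^2)$.

For radial $F$, the ratio $\eta$ in (1.2) is independent of $\delta$. The profile $e^{-|y|^n}$ has $\eta=1+n/2$, so the Gaussian has $\eta=2$. By approximation and continuity, there are also compactly supported smooth profiles with $\eta=2$ exactly.

**Einstein equations.** The Raychaudhuri equation gives

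$$
A''=\int f^2\left(\tfrac12\theta^2-\sigma_{ij}\sigma_{ij}-R_{kk}\right)dA=-R_{kk}\|f\|^2+o(\delta^2). \tag{2.5}
$$

The Clausius entropy of classical matter has second variation $2\pi\int f^2T_{kk}\,dA$. Equilibrium with $A/4G$ therefore means $R_{kk}=8\pi GT_{kk}$.

If this holds for a dense set of null directions at each point, then $R_{\mu\nu}-8\pi GT_{\mu\nu}$ is proportional to $g_{\mu\nu}$. On a connected spacetime, stress-tensor conservation and the Bianchi identity then give the Einstein equations, with a constant $\Lambda$ [1].

### 2.2 Entropy production

Out of equilibrium, the entropy balance may contain terms quadratic in $\theta$ and $\sigma_{ij}$ [12]. These vanish at $p$. At the next order in derivatives, the quantities of boost weight one are $\theta_i$ and $\Psi_i$, or equivalently $P_{ki}$ and $\Psi_i$.

A quadratic form in these has the same dimension as the vacuum polarization. One might therefore fear that backreaction and entropy production cannot be told apart. The freedom to change the screen separates them.

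**Lemma.** *Fix a generic $k$. Let $Q_\delta$ be rotation-invariant quadratic forms in $(P_{ki},\Psi_i)$ whose coefficients do not depend on the screen. If $Q_\delta$ tends to the same number $Q$ on every screen as $\delta\to0$, then $Q=0$.*

*Proof.* If $C=0$ or $P\propto g$, then (2.4) provides a screen on which both vectors vanish, so $Q=0$.

Otherwise, put $x=P_{k1}+iP_{k2}$, $w=\Psi_1+i\Psi_2$ and $\psi=\Psi_{11}+i\Psi_{12}$. Rotation invariance gives

$$
Q_\delta=q_1|x|^2+q_2|w|^2+{\rm Re}(q_3x\bar w).
$$

Starting from the adapted screen, (2.4) reads $x=x_0+P_{kk}\zeta$ and $w=\psi\bar\zeta$. Thus

$$
\begin{aligned}
Q_\delta={}&q_1|x_0|^2+{\rm Re}\big[(2q_1P_{kk}\bar x_0+q_3x_0\bar\psi)\zeta\big]\\
&+{\rm Re}\big[q_3P_{kk}\bar\psi\zeta^2\big]+\big(q_1P_{kk}^2+q_2|\psi|^2\big)|\zeta|^2 .
\end{aligned}
$$

Pointwise convergence of quadratic polynomials implies convergence of their coefficients. The $\zeta^2$ term gives $q_3\to0$, and the linear term then gives $q_1x_0\to0$. Hence $Q=\lim q_1|x_0|^2=0$. ∎

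## 3 Semi-classical 4D gravity from thermodynamics

### 3.1 Semi-classical 4D gravity

Consider a conformal field theory with a smooth, conserved $\langle T_{\mu\nu}\rangle$. Its trace is

$$
\mathcal A=\frac{cC^2-a\mathcal G}{16\pi^2},
$$

where $\mathcal G$ is the Gauss–Bonnet density. Let $S$ be the renormalized von Neumann entropy of the region bounded by $\Sigma$. We define

$$
S_{\rm gen}=\frac{A}{4G}+8\pi b\oint R\,dA+S. \tag{3.1}
$$

The constant $b$ is the coupling of $R^2$. It parametrizes the scheme-dependent $\Box R$ term of the anomaly. A coupling of $C^2$ can be absorbed into $S$ and $\langle T_{\mu\nu}\rangle$, shifting them by its Dong entropy [13] and by a multiple of the Bach tensor. This preserves the hypotheses below [11].

**(I) Weyl anomaly.** Under $\delta_\omega g=2\omega g$, the stress tensor changes by $-2\omega\langle T_{\mu\nu}\rangle$ plus the stress tensor of the action $\int\omega\mathcal A\sqrt{-g}\,d^4x$. The entropy changes by [13,14]

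$$
\delta_\omega S=\frac1{2\pi}\oint\omega\left[c\,(\Psi-\tilde K^2)-aR_\Sigma\right]dA. \tag{3.2}
$$

**(II) Locality.** The first variation of $S$ has a bounded density. If $K^\mu_{ij}(p)=0$, then

$$
S''=2\pi\langle T_{kk}(p)\rangle\|f\|^2+\sum_{n\le4}\delta^{n-2}\mathcal P_n+o(\delta^2), \tag{3.3}
$$

uniformly for $F$ in bounded subsets of $C_c^\infty$. Each $\mathcal P_n$ is a state-independent covariant polynomial in the local geometry at $p$, containing $n$ derivatives. Its coefficients are continuous quadratic forms in $F$ and polynomials in $\log\delta$.

**(III) First law.** To first order in metric perturbations of the Minkowski vacuum with a planar $\Sigma$, one has $S''=2\pi\int f^2\langle T_{kk}\rangle\,dA$.

Hypothesis (I) is standard. Hypothesis (III) expresses the first law of entanglement for cuts of a null plane [15], and it matches the scheme used for $S$ to the one used for $\langle T_{\mu\nu}\rangle$.

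The substantial assumption is (II). For a plane in flat spacetime, it is the saturation of the quantum null energy condition. This was derived holographically in [7], and evidence for it in theories with a twist gap was given in [16]. It fails for free fields. Hypothesis (II) allows arbitrary local geometric corrections, and our task is to determine them.

### 3.2 Variation of the von Neumann entropy

**A frame with $P(p)=0$.** The $\mathcal P_n$ are polynomials in the Taylor coefficients of $\Phi$, $W_i$ and $q_{ij}$ in (2.1). These coefficients are constrained only by linear gauge conditions, and each can be switched on by a small perturbation of flat spacetime. Hypothesis (III) therefore removes all constant and linear terms.

The first derivatives of the metric vanish at $p$. So only $\mathcal P_4$ survives, and it is a quadratic form in the Riemann tensor and $D_mK^\mu_{ij}$ at $p$. In particular, for every profile,

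$$
S''=O(\delta^2|\log\delta|^m)\quad\text{for some }m. \tag{3.4}
$$

Now take a local horizon and a radial profile, and suppose that $P_{\mu\nu}(p)=0$. We count boost weights as in [11]. The form $\mathcal P_4$ has weight two and is rotation invariant, so its two factors have weights $(2,0)$ or $(1,1)$.

- The only quantity of weight two is $\Psi_{ij}$, which has spin two. The quantities of weight zero are $C_{klkl}$ and $C_{kl12}$, which have spin zero. They form no invariant product.
- By (2.2) and (2.3), the only independent quantity of weight one is $\Psi_i$.

Hence $\mathcal P_4\propto\Psi_i\Psi_i$. Since $\theta_i=2\Psi_i$ here, equation (1.2) holds in this frame for some $\gamma$.

**Weyl transformations.** Let $\omega(p)=0$ and $\nabla\omega(p)=0$, and write $H_{\mu\nu}=\nabla_\mu\nabla_\nu\omega(p)$. Such transformations preserve $N$, the conditions (2.2), and $\Psi_i$. They shift

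$$
\delta_\omega P_{\mu\nu}=-H_{\mu\nu},\qquad \delta_\omega\theta_i=2H_{ki}. \tag{3.5}
$$

At $p$, only the term in which both derivatives act on $\omega$ contributes to the anomalous variation of the stress tensor:

$$
\delta_\omega\langle T_{kk}\rangle=4k^\mu k^\nu H^{\alpha\beta}\,\frac{\partial\mathcal A}{\partial R^{\mu\alpha\beta\nu}} .
$$

The derivatives of $C^2$ and $\mathcal G$ with respect to the Riemann tensor are $2C$ and $2C-2g\wedge(P-\frac12g\,{\rm tr}P)$, respectively. Expanding in the null frame gives

$$
2\pi\,\delta_\omega\langle T_{kk}\rangle=\frac1\pi\big[cX-a(X-Y)\big], \tag{3.6}
$$

where

$$
\begin{aligned}
X&=\tfrac12\Psi H_{kk}+2\Psi_iH_{ki}-\Psi_{ij}H_{ij},\\
Y&=2P_{ki}H_{ki}-P_{ii}H_{kk}-P_{kk}H_{ii}.
\end{aligned} \tag{3.7}
$$

For the entropy, appendix A shows that, up to $o(\delta^2)$,

$$
\begin{aligned}
\Big(\oint\omega(\Psi-\tilde K^2)\,dA\Big)''&=2X\,\|f\|^2,\\
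\Big(\oint\omega R_\Sigma\,dA\Big)''&=\big[2(X-Y)+(\eta-2)H_{ki}\theta_i\big]\|f\|^2 .
\end{aligned} \tag{3.8}
$$

Inserting (3.8) into (3.2) reproduces every term of (3.6), with one term left over. By (3.5), that term is itself a Weyl variation:

$$
\delta_\omega\left[\frac{S''}{\|f\|^2}-2\pi\langle T_{kk}\rangle+\frac a{8\pi}(\eta-2)\theta_i\theta_i\right]=o(1). \tag{3.9}
$$

**An arbitrary frame.** Given any metric, choose $H_{\mu\nu}=P_{\mu\nu}(p)$ and integrate (3.9) along $e^{2t\omega}g$ for $0\le t\le1$. This keeps the surfaces $\Sigma_s$ fixed and ends in a frame with $P(p)=0$.

In the new affine parameter and normal coordinates, the same surfaces are

$$
\tilde\lambda=s\tilde f+s^2f^2\,O(y)+O(s^3),
$$

and the profile of $\tilde f$ differs from $F$ by $O(\delta^2)$. By (3.4), the change of profile alters $S''$ by $o(\delta^2)$. The $s^2$ term multiplies the bounded first variation and contributes $O(\delta^3)$. Neither affects the result.

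We conclude that on every local horizon, for every radial profile,

$$
\boxed{\;\frac{S''}{\|f\|^2}=2\pi\langle T_{kk}\rangle-\frac a{8\pi}(\eta-2)\,\theta_i\theta_i+\gamma\,\Psi_i\Psi_i+o(1).\;} \tag{3.10}
$$

The coefficient $\gamma$ depends on the theory, the profile and $\log\delta$. It does not depend on the state or the geometry.

**An exact check.** Take any conformal field theory, free or interacting, in the conformal vacuum of $g=e^{2\omega}g_{\rm flat}$, and let $N$ be a null plane. The flat-space entropy does not depend on the cut [15]. Integrating (3.2) gives the Liouville action $S=-\frac a{2\pi}\int|\partial\omega|^2d^2y$ up to a constant, as in [17]. Differentiating twice, we find

$$
\frac{S''}{\|f\|^2}\to-\frac a\pi\left(\frac\eta2H_{ki}H_{ki}-H_{ii}H_{kk}\right).
$$

The stress tensor of this state is $\langle T_{kk}\rangle=-\frac{a}{2\pi^2}(P_{ki}P_{ki}-P_{ii}P_{kk})$, with $P=-H$ at $p$. These expressions agree with (3.10). The entropy variation thus contains the non-linear vacuum polarization with its correct coefficient.

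### 3.3 Semi-classical equations of motion from thermodynamics

Since $\theta(p)=0$ and $\sigma_{ij}(p)=0$, the second term of (3.1) has second variation $2\pi b\,I_{kk}\|f\|^2+o(\delta^2)$. Here

$$
I_{\mu\nu}=4\nabla_\mu\nabla_\nu R-4RR_{\mu\nu}+(R^2-4\Box R)g_{\mu\nu}
$$

is the conserved stress tensor of the action $\int R^2$. Combining this with (2.5) and (3.10), we obtain

$$
\frac{S_{\rm gen}''}{\|f\|^2}=-\frac{E_{kk}}{4G}+\Pi^0_\delta+o(1), \tag{3.11}
$$

where

$$
E_{\mu\nu}=R_{\mu\nu}-8\pi G\big(\langle T_{\mu\nu}\rangle+bI_{\mu\nu}\big),
\qquad
\Pi^0_\delta=-\frac a{8\pi}(\eta-2)\theta_i\theta_i+\gamma\Psi_i\Psi_i .
$$

**Theorem.** *Let the matter satisfy (I)–(III), or let it be holographic in the sense of section 4. On a connected spacetime, the following statements are equivalent.*

1. *Equilibrium: for a radial profile with $\eta=2$, one has $S_{\rm gen}''=o(\delta^2)$ on every adapted horizon.*
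2. *Entropy balance: for some radial profile, one has $S''_{\rm gen}=\Pi_\delta\|f\|^2+o(\delta^2)$ on every local horizon. Here $\Pi_\delta$ is some rotation-invariant quadratic form in $\theta_i$ and $\Psi_i$ with screen-independent coefficients.*
3. *For some constant $\Lambda$,*

$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi G\big(\langle T_{\mu\nu}\rangle+bI_{\mu\nu}\big). \tag{3.12}
$$

*Proof.* Statement 3 gives $E_{kk}=0$. Statement 2 then follows from (3.11) with $\Pi_\delta=\Pi^0_\delta$. Statement 1 follows because $\Pi_\delta^0=0$ when $\eta=2$ and $\Psi_i=0$.

Conversely, statement 1 gives $E_{kk}=0$ for every generic $k$, since each such $k$ has an adapted horizon. Statement 2 gives $\Pi^0_\delta-\Pi_\delta\to E_{kk}/4G$ on every screen, so the lemma again gives $E_{kk}=0$ for generic $k$. In either case, conservation of $\langle T_{\mu\nu}\rangle+bI_{\mu\nu}$ and the argument of section 2.1 yield (3.12). ∎

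The source in (3.12) is the full expectation value. It includes the state-dependent, Weyl-covariant part that an anomaly action does not determine. The trace of (3.12) is $4\Lambda-R=8\pi G(\mathcal A-12b\Box R)$, so the anomaly is recovered as well. Statement 2 shows that the choice $\eta=2$ is only a convenience: any profile, with any consistent production term, gives the same field equations.

The limit $\delta\to0$ need not probe the Planck scale. If one keeps the exact integral in (2.5), including its classical viscous terms, the remaining error is independent of $G$. It is controlled by the ratio of $\delta$ to the length scales of the geometry and the state.

## 4 Holographic matter

We now derive (3.10) without assuming (II) or (III). The method combines the near-boundary expansion used in [7,9,10] with the equation of extremal deviation, used for quantum focusing in [18].

**Setting.** Consider a large-$N$ theory in a state dual to a vacuum Einstein metric $\hat g/z^2$ of unit AdS radius. The boundary metric $g$ is arbitrary, and $a=c=\pi/(8G_5)$. Near the boundary [19],

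$$
\hat g=dz^2+g-z^2P+z^4(g_4+\bar g_4\log z^2)+\dots,
$$

$$
\langle T_{kk}\rangle=\frac{2a}{\pi^2}\Big[g_4+\tfrac12\bar g_4-\tfrac12P^2+\tfrac14P\,{\rm tr}P\Big]_{kk}. \tag{4.1}
$$

The tensor $\bar g_4$ is a multiple of the Bach tensor, and its coefficient in (4.1) fixes the scheme.

The entropy is given by the extremal surface $\mathcal E$ anchored on $\Sigma$ [20]:

$$
S=\frac{2a}\pi\Big[{\rm FP}\,{\rm Area}(\mathcal E)+\frac1{16}\oint K^\mu K_\mu\,dA\Big]. \tag{4.2}
$$

Here FP denotes the finite part with a cutoff in $z$. We take the regions bounded by our surfaces $\Sigma$ to be regular. This means that the dominant $\mathcal E$ is unique and smooth, and has no Jacobi field vanishing at the boundary.

The Weyl variation of the finite part of the area is [21]

$$
\oint\Big[-\tfrac12\omega\big(P_{ii}+\tfrac14K^\mu K_\mu\big)+\tfrac14K^\mu\nabla_\mu\omega\Big]dA .
$$

The second term of (4.2) cancels the derivative of $\omega$. The Gauss equation $R_\Sigma=\Psi+2P_{ii}+\frac12K^\mu K_\mu-\tilde K^2$ then gives (3.2). Together with the transformation law of (4.1) [19], this establishes (I).

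It therefore suffices to work in one Weyl frame. We choose $\omega=0$ on $\Sigma$, $\partial_\lambda\omega=-\theta/2$ on $N$ near $p$, and $\nabla\omega(p)=0$. In the new frame $\theta\equiv0$ near $p$, so $K^\mu K_\mu=0$ there on every cut. Writing $\sigma^2=\sigma_{ij}\sigma_{ij}$, we have

$$
P_{kk}=-\tfrac12\sigma^2,\qquad P_{ki}(p)=\Psi_i,\qquad \sigma_{ij}|_\Sigma=O(y^2). \tag{4.3}
$$

**First variation.** In the coordinates (2.1), the extremal surface anchored on $\Sigma_s$ is

$$
\lambda_s=sf+\tfrac14z^2\theta_l+\dots,\qquad u_s=O(z^4\log z),
$$

where $\theta_l$ is the expansion of $\Sigma_s$ along its second null normal. The $z^2$ term of $u_s$ would be $\theta/4$, which vanishes.

The momentum conjugate to $\lambda$ in the area functional is $\sqrt q\,z^{-3}(-\partial_zu_s-z^2P_{kk}\partial_z\lambda_s)+o(1)$. The momentum conjugate to $u$ is $O(z^{-2})$, so it does not contribute. Hence

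$$
\frac{dS}{ds}=\frac{2a}\pi\oint f\Big[{\rm FP}\,z^{-3}\partial_zu_s-\tfrac14\sigma^2\theta_l\Big]dA. \tag{4.4}
$$

Each transverse derivative of $f$ costs a factor $\delta^{-1}$, and $\theta_l'$ contains at most two of them. By (4.3), the last term contributes only $O(\delta^4)$ to $S''$.

**The bulk null hypersurface.** Let

$$
u=U(z,\lambda,y)=z^2u_2+z^4(u_4+\bar u_4\log z^2)+\dots
$$

be the null hypersurface that contains $\mathcal E$ and meets the boundary in $N$. At order $z^2$, the eikonal equation reads

$$
2\partial_\lambda u_2+4u_2^2+P_{kk}=0 .
$$

On $\Sigma$ we have $u_2=0$. Therefore $\partial_\lambda u_2=\sigma^2/4$ and $\partial_\lambda^2u_2=O(y^2)$ there.

At order $z^4$, the eikonal equation on $\Sigma$ gives

$$
2\partial_\lambda u_4=(g_4-P^2)_{kk}+O(\sigma^2),\qquad 2\partial_\lambda\bar u_4=(\bar g_4)_{kk}.
$$

At $p$ we have $P_{kk}=0$ and $(P^2)_{kk}=\Psi_i\Psi_i$. Comparison with (4.1) yields

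$$
4\partial_\lambda u_4+2\partial_\lambda\bar u_4=\frac{\pi^2}a\langle T_{kk}\rangle-\Psi_i\Psi_i. \tag{4.5}
$$

Now write $u_s'=\lambda_s'\,\partial_\lambda U+\beta$, so that $\beta$ measures the displacement away from this hypersurface. On the support of $f$,

$$
{\rm FP}\,z^{-3}\partial_z(\lambda_s'\partial_\lambda U)=f\,(4\partial_\lambda u_4+2\partial_\lambda\bar u_4)+O(\delta^2). \tag{4.6}
$$

Since $u_s'$ has no $z^2$ term, we also have $\beta=-\frac14z^2f\sigma^2+O(z^4\log z)$.

**Extremal deviation.** Let $\hat k=-\hat\nabla(u-U)$ and $\hat l$ be the null normals of $\mathcal E$, with $\hat g(\hat k,\hat l)=-1$. Denote their squared shears by $\hat\sigma_k^2$ and $\hat\sigma_l^2$. The normal displacement of $\mathcal E$ is $\alpha\hat k+\beta\hat l$, with $\alpha=f$ at $z=0$.

Both null expansions of $\mathcal E$ must remain zero. The bulk Ricci tensor has no null-null component, so the linearized conditions are

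$$
\mathcal L\beta=\hat\sigma_k^2\,\alpha,\qquad
\mathcal L^\dagger\alpha=\hat\sigma_l^2\,\beta,\qquad
\mathcal L=z^3\partial_zz^{-3}\partial_z+\partial_y^2+\dots \tag{4.7}
$$

The adjoint is taken with respect to the physical area element $d\mu\simeq z^{-3}dz\,d^2y$. The omitted terms are of higher order near $p$.

In Green's identity for (4.7), the boundary term is $-\oint z^{-3}(\alpha\partial_z\beta-\beta\partial_z\alpha)\,dA$, up to corrections of relative order $z^2$. Apart from $f z^{-3}\partial_z\beta$, every finite contribution contains the $z^2$ coefficient of $\beta$ and at most two transverse derivatives. These contributions are $O(\delta^4)$. Thus

$$
\oint f\,{\rm FP}\,z^{-3}\partial_z\beta\,dA=-{\rm FP}\int_{\mathcal E}\big(\hat\sigma_k^2\alpha^2-\hat\sigma_l^2\beta^2\big)d\mu+O(\delta^4).
$$

Together with (4.4)–(4.6), this gives

$$
S''=2\pi\langle T_{kk}\rangle\|f\|^2-\frac{2a}\pi\Big[\Psi_i\Psi_i\|f\|^2+{\rm FP}\int_{\mathcal E}\big(\hat\sigma_k^2\alpha^2-\hat\sigma_l^2\beta^2\big)d\mu\Big]+o(\delta^2). \tag{4.8}
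$$

**Narrow profiles.** Put $\rho^2=z^2+|y|^2$. The second fundamental form of $\mathcal E$ along $\hat k$ is $-\hat\nabla\hat\nabla(u-U)$. Its components are

$$
\hat B_{ij}=\sigma_{ij}+O(z^2),\qquad
\hat B_{zi}=zP_{ki}+O(z^3\log z),\qquad
\hat B_{zz}=O(z^2\log z).
$$

Using (4.3) and $K^\mu_{ij}(p)=0$, we obtain

$$
\hat\sigma_k^2=\sigma^2+z^2\big(2\Psi_i\Psi_i+O(\rho)\big),\qquad \hat\sigma_l^2=O(\rho^2). \tag{4.9}
$$

The system (4.7) is an elliptic edge operator with indicial roots $0$ and $4$. It is invertible by the regularity assumption. Its Poisson kernel is then bounded by a multiple of

$$
\frac2\pi\,\frac{z^4}{(z^2+|y-y'|^2)^3},
$$

and at short distances it has an asymptotic expansion whose leading term is this function times the identity [22].

Let $\alpha_0$ be the convolution of $f$ with this leading kernel. In the variables $(z,y)/\delta$, the solution $(\alpha,\beta)$ tends to $(\alpha_0,0)$, together with its boundary expansion. For $\rho\gg\delta$ it is $O(\delta^2z^4/\rho^6)$.

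By (4.9), the region $\rho>M\delta$ contributes $O(\delta^2/M^2)$ to the integral in (4.8). In the remaining region, rescaling shows that the terms containing $\sigma^2$, $z^2O(\rho)$ or $\beta$ are $o(\delta^2)$. Sending $\delta\to0$ and then $M\to\infty$, we find, for every profile,

$$
\frac{S''}{\|f\|^2}=2\pi\langle T_{kk}\rangle+\gamma\Psi_i\Psi_i+o(1),
\qquad
\gamma=-\frac{2a}\pi\Big[1+\frac2{\|f\|^2}\,{\rm FP}\!\int\frac{dz\,d^2y}{z}\,\alpha_0^2\Big]. \tag{4.10}
$$

In particular, $\gamma=-\frac{4a}\pi\log\delta+\text{const}$.

Since $\theta_i=0$ in this frame, (4.10) is (3.10). It also provides the bound (3.4). The Weyl argument of section 3.2 then carries (3.10) to every frame, and the theorem follows for holographic matter.

## 5 Outlook

We have shown that equilibrium of the generalized entropy on local horizons is equivalent to the complete semi-classical Einstein equations in four dimensions. The reason is that the anomalous Weyl transformations of the entropy and of the stress tensor agree, up to a single term that can be computed and removed. For holographic matter at leading order in large $N$, this solves the four-dimensional problem posed in [2], with local null horizons in place of stretched light cones.

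For other interacting theories, the result is conditional on (I)–(III), and we have not proved the locality hypothesis (II). Free fields are not covered in general states, since their entropy variation has an additional state-dependent contact term [7]. We have not treated massive theories. We have also omitted corrections to $S_{\rm gen}$ that come from irrelevant matter–gravity couplings [23]; these would correct (3.12) as well.

## A Second variation of the anomaly integrals

On $\Sigma_s$, expand $\omega=\omega_0+sf\omega_1+\frac12s^2f^2\omega_2+\dots$. To leading order in $y$,

$$
\omega_0=\tfrac12H_{ij}y^iy^j,\qquad \omega_1=H_{ki}y^i,\qquad \omega_2=H_{kk}.
$$

For any density $\mathcal I(s)$,

$$
\Big(\int\omega\,\mathcal I\,d^2y\Big)''=\int\big(f^2\omega_2\,\mathcal I+2f\omega_1\,\mathcal I'+\omega_0\,\mathcal I''\big)d^2y. \tag{A.1}
$$

Since $y=O(\delta)$, we need $\mathcal I$, $\mathcal I'$ and $\mathcal I''$ only to orders $\delta^0$, $\delta^{-1}$ and $\delta^{-2}$, respectively.

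**The Euler term.** Take $\mathcal I=\sqrt q\,R_\Sigma$. The induced metric on $\Sigma_s$ is $q_{ij}(sf,y)$. By (2.2) and the evolution equation for $B_{ij}$,

$$
q'_{ij}=f\theta\,\delta_{ij}+O(\delta^2),\qquad q''_{ij}=-2f^2(\Psi_{ij}+P_{kk}\delta_{ij})+O(\delta).
$$

In two dimensions, the variation of $\mathcal I$ is $\sqrt q\,(D^iD^j-q^{ij}D^2)$ acting on the variation of $q_{ij}$. Terms quadratic in $q'$ contribute only $O(1)$ to $\mathcal I''$. To the required orders,

$$
\mathcal I=\Psi+2P_{ii},\qquad
\mathcal I'=-\partial^2(f\theta),\qquad
\mathcal I''=-2\Psi_{ij}\partial_i\partial_jf^2+2P_{kk}\partial^2f^2 .
$$

For radial $f$ and linear $\omega_1$ and $\theta$, the middle term of (A.1) is

$$
2\int\partial(f\omega_1)\cdot\partial(f\theta)\,d^2y=2\int\omega_1\theta\,|\partial f|^2d^2y=\eta\,H_{ki}\theta_i\,\|f\|^2 .
$$

Integrating the last term of (A.1) by parts, the total is $\|f\|^2$ times

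$$
H_{kk}(\Psi+2P_{ii})+2P_{kk}H_{ii}-2\Psi_{ij}H_{ij}+\eta H_{ki}\theta_i .
$$

By (2.3) and (3.7), this equals $2(X-Y)+(\eta-2)H_{ki}\theta_i$.

**The Weyl term.** Take $\mathcal I=\sqrt q\,(\Psi-\tilde K^2)$ and put $V=sf$. The second null normal of $\Sigma_s$ is

$$
l_s=l+\partial_iV\,e_i+\tfrac12|\partial V|^2k .
$$

It follows that

$$
\Psi(s)=\Psi-4\Psi_i\partial_iV-2\Psi_{ij}\partial_iV\partial_jV .
$$

Moreover, $-\tilde K^2=2\sigma_{ij}\sigma^{(l)}_{ij}$, where $\sigma^{(l)}_{ij}$ is the shear of $l_s$. To leading order, $\sigma_{ij}(s)=O(y^2)-V\Psi_{ij}$, and $\sigma^{(l)}_{ij}(s)$ is $O(y)$ plus the trace-free part of $\partial_i\partial_jV$. To the required orders,

$$
\mathcal I=\Psi,\qquad \mathcal I'=-4\Psi_i\partial_if,\qquad \mathcal I''=-2\Psi_{ij}\partial_i\partial_jf^2 .
$$

Using $\int y^if\,\partial_jf\,d^2y=-\frac12\delta_{ij}\|f\|^2$, equation (A.1) becomes

$$
\big(\Psi H_{kk}+4\Psi_iH_{ki}-2\Psi_{ij}H_{ij}\big)\|f\|^2=2X\|f\|^2 .
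$$

This proves (3.8).
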